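\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\n{{\mathfrak n}}
\def\fX{{\mathfrak X}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}

\title{Lifting wild automorphisms of unobstructed varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p$ and let $W$ be its ring of Witt vectors. We prove that an automorphism of order $p$ of an unobstructed variety over $k$ lifts formally over $W[\zeta_p]$ as soon as a linear condition on the liftings modulo $p^2$ holds. There is no restriction on the dimension or on $p$. Using this, we solve the lifting problem for a finite group of order not divisible by $p^2$ acting on an unobstructed Calabi--Yau variety of finite height. The action lifts to characteristic $0$ if and only if the group acts on the Artin--Mazur formal group through a cyclic group, and then it lifts over $W[\zeta_p]$. We also prove that an action of a group of order not divisible by $p^2$ on any unobstructed variety lifts formally over $W$ if it lifts modulo $p^2$.
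\end{abstract}

\section{Introduction}

A Calabi--Yau variety of dimension $n$ is a connected smooth projective variety $X$ with $\omega_X\simeq\cO_X$ and $H^i(X,\cO_X)=0$ for $0<i<n$. For $n=2$ it is a K3 surface. Over the complex numbers, the basic invariant of an action of a finite group $G$ on $X$ is the character of $G$ on the line $H^n(X,\cO_X)$. Its image is a cyclic group.

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $W$ be the ring of Witt vectors of $k$, let $W_2=W/p^2$, and let $\zeta_p$ be a primitive $p$-th root of unity. For a Calabi--Yau variety $X$ over $k$, an automorphism of order $p$ acts trivially on $H^n(X,\cO_X)$. However this line is the tangent space of a one dimensional formal group $\Phi_X$, the Artin--Mazur formal group (\cite{AM}), and the representation
$$\chi_X:\Aut(X)\to\Aut(\Phi_X)$$
is a finer invariant. The height of $X$ is the height of $\Phi_X$. When it is finite, we call a finite subgroup $G\subset\Aut(X)$ weakly tame if $p$ does not divide the order of $\chi_X(G)$.

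By a finite extension of $W$ we mean the ring of integers $\Lambda$ of a finite extension of the fraction field of $W$. An action of $G$ on a smooth proper variety $X$ lifts over $\Lambda$ if there is a smooth proper $\Lambda$-scheme with an action of $G$ whose special fiber is $X$ with the given action. It lifts formally if the same holds with a formal scheme, and it lifts to characteristic $0$ if it lifts over some $\Lambda$. We say $X$ is unobstructed if its deformations extend along every surjection of Artin local $W$-algebras with residue field $k$.

If $X$ is unobstructed and $p\nmid |G|$, the action lifts formally over $W$ by averaging (see \cite{ST}). The problem is to lift wild actions, those with $p\mid |G|$. For curves, Sekiguchi, Oort and Suwa proved that an automorphism of order $p$ lifts over $W[\zeta_p]$ (\cite{SOS}). Oort's conjecture, that all cyclic actions on curves lift to characteristic $0$, was proved by Obus--Wewers and Pop (\cite{OW}, \cite{Po}). These proofs use the explicit theory of cyclic extensions of $k((t))$.

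For a K3 surface of finite height and odd $p$, Jang proved that an automorphism lifts over $W$ if its order on the crystalline transcendental lattice is prime to $p$ (\cite{J}). The term weakly tame is adapted from his paper. In higher dimension, canonical liftings over $W$ exist under an ordinarity hypothesis (\cite{AZ}, \cite{BT}). Takamatsu proved that a Calabi--Yau variety of finite height and dimension at most $p+1$ lifts over $W$ when $p$ is odd (\cite{Ta}). For odd $p$, an action which is not weakly tame never lifts over $W$, so it is out of reach of these results. Such actions occur already on K3 surfaces, for example with $p=11$ (\cite{Sc}).

In this paper we construct the ramified liftings which these actions require. Our main application holds in every dimension and every characteristic.

\medskip
\textbf{Theorem 4.2.} Let $X$ be an unobstructed Calabi--Yau variety of finite height and dimension $n\geq 3$. Let $G\subset\Aut(X)$ be a finite group of order not divisible by $p^2$. The following are equivalent.
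\begin{enumerate}
\item The action lifts to characteristic $0$.
\item The action lifts over $W[\zeta_p]$.
\item The group $\chi_X(G)$ is cyclic.
\end{enumerate}
If $p$ is odd, the action lifts over $W$ if and only if $G$ is weakly tame.
\medskip

In particular the theorem of Sekiguchi, Oort and Suwa holds for these varieties (Corollary 4.3). A Calabi--Yau variety of finite height is unobstructed if its crystalline cohomology is torsion free, by \cite[Theorem A]{BT}, \cite[Theorem 1.1]{Pe} and \cite{Y}. For odd $p$ it suffices that $H^n_{cris}(X/W)$ is torsion free (\cite{Ta}).

Theorem 4.2 comes from a criterion which applies to all unobstructed varieties (Proposition 3.2). It is simplest to state when there are no vector fields. Recall that $\Aut(X)$ acts on the set of liftings of $X$ over $W_2$, and that the difference of two liftings is an element of $H^1(X,T_X)$.

\medskip
\textbf{Theorem 3.4.} Let $X$ be an unobstructed smooth proper variety with $H^0(X,T_X)=0$, and let $g$ be an automorphism of order $p$. Assume $X$ has a lifting $x$ over $W_2$ such that
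$$\sum_{i=0}^{p-1}(g^ix-x)=0\quad\text{in } H^1(X,T_X).$$
Then the action of $\langle g\rangle$ lifts formally over $W[\zeta_p]$.
\medskip

Note that $g$ is not assumed to extend to $x$. Behind this criterion is a fixed point theorem for the $p$-adic open polydisc (Theorem 3.3). We also prove that, for any finite group, the lifting problem is decided modulo an ideal which depends only on the order of the group (Theorems 2.3 and 2.4). This is a nonlinear analogue of Maranda's theorem on $p$-adic representations (\cite{Ma}). The following is a special case.

\medskip
\textbf{Corollary 2.5.} An action of a finite group of order not divisible by $p^2$ on an unobstructed smooth proper variety lifts formally over $W$ if and only if it lifts over $W_2$.
\medskip

The idea of the proofs is to let $G$ act on the base ring as well. If the base grows by a projective $G$-module, the only obstruction to extending an equivariant deformation is the obstruction to extending the variety, and this vanishes. We build such bases, and then specialize to their fixed points. The finite height hypothesis is used only to first order, through the quasi-Frobenius splittings of Yobuko (\cite{Y}).

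We do not settle the lifting problem for Calabi--Yau varieties when $p^2$ divides $|G|$ or when $X$ is obstructed.

\section{Equivariant deformations}

Let $G$ be a finite group. A $G$-ring is a complete noetherian local $W$-algebra with residue field $k$ on which $G$ acts by $W$-algebra automorphisms. A finite extension $\Lambda$ of $W$ and its quotients always carry the trivial action. We denote by $v$ the valuation of $\Lambda$ with $v(p)=1$. We treat two situations at the same time.

\begin{itemize}
\item[(A)] $G$ acts on an unobstructed smooth proper variety $X$. An \emph{object} over a $G$-ring $A$ is a smooth formal scheme $\fX$ over $\Spf A$ with special fiber $X$, together with an action of $G$ on $\fX$ compatible with the actions on $X$ and on $\Spf A$.
\item[(B)] $G$ acts on the $W$-algebra $R=W[[t_1,\dots,t_d]]$. An \emph{object} over a $G$-ring $A$ is an equivariant local $W$-homomorphism $R\to A$.
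\end{itemize}

An object over $\Lambda$ is a formal lifting of the action in (A), and a fixed point in (B). Objects can be pulled back along equivariant local homomorphisms. If $I_1\supset I_2\supset\cdots$ are $G$-stable proper ideals of $A$ with zero intersection, a compatible system of objects over the rings $A/I_j$ gives an object over $A$.

Let $A'\to A$ be a surjection of $G$-rings whose kernel $I$ has square zero, and fix an object over $A$. In (A), the extensions to $A'$ of the open subsets of $\fX$ form a gerbe banded by $T_{\fX/A}\otimes_AI$, and $G$ acts on this gerbe. In (B), the liftings of $R\to A$ to $A'$ form a torsor under $\Der_W(R,I)$, and $G$ acts on this torsor. So we have an obstruction class in equivariant cohomology (\cite{Gi}),
$$o\in H^2_G(X,T_{\fX/A}\otimes_AI)\quad\text{in (A)},\qquad o\in H^1(G,\Der_W(R,I))\quad\text{in (B)}.$$
It vanishes if and only if the object extends to $A'$. We use three properties of $o$.

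\begin{enumerate}
\item It is compatible with pull back along morphisms of square zero extensions.
\item Its restriction to the trivial subgroup of $G$ is zero. In (A) this restriction is the obstruction to extending $\fX$ without the action. It vanishes since $X$ is unobstructed, a property which passes from Artin rings to complete local rings by taking limits.
\item If $I$ is killed by the maximal ideal and $G$ acts trivially on $I$, then $o\in E\otimes_kI$. Here $E=H^2_G(X,T_X)$ in (A) and $E=H^1(G,\Der_W(R,k))$ in (B). In both cases $E$ is finite dimensional over $k$.
\end{enumerate}

Following Higman's criterion, we call $I$ \emph{$G$-projective} if it has an $A$-linear endomorphism $e$ with $\sum_{g\in G}geg^{-1}=\mathrm{id}$. This holds if $I$ is killed by the maximal ideal and is a projective $k[G]$-module. It also holds if $I$ is free over a quotient $G$-ring of $A$, with a basis which is permuted by $G$ with stabilizers of order prime to $p$. Indeed, choose one basis vector $b$ in each orbit, put $e(b)=b/|G_b|$, and let $e$ kill the other basis vectors.

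\begin{lem}
If $I$ is $G$-projective, every object over $A$ extends to $A'$.
\end{lem}

\begin{proof}
The endomorphism $e$ acts on the coefficients $T_{\fX/A}\otimes_AI$ or $\Der_W(R,I)$, and the sum of its conjugates is the identity. On cohomology this sum induces $\mathrm{cor}\circ e\circ\mathrm{res}$, where $\mathrm{res}$ and $\mathrm{cor}$ are the restriction and the corestriction for the trivial subgroup. Hence $o=\mathrm{cor}(e(\mathrm{res}\,o))=0$ by property 2.
\end{proof}

We will often assume the following condition.
\begin{itemize}
\item[$(*)$] $G$ has a normal subgroup $C$ of order prime to $p$ and of index $p$.
\end{itemize}

Let $A$ be a $G$-ring, and let $\alpha$ be an invariant non-zero-divisor in its maximal ideal. Let $S$ be a transitive $G$-set whose stabilizers have order prime to $p$. We make $\alpha$ into a trace by setting
$$A^+=A[[z_s:s\in S]]\Big/\Big(\alpha-\sum_{s\in S}z_s\Big),\qquad gz_s=z_{gs}.$$
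Let $Z\subset A^+$ be the ideal generated by the $z_s$. Then $A^+/Z=A/\alpha$.

\begin{lem}
\begin{enumerate}
\item Every object over $A/\alpha$ extends to $A^+/Z^p$.
\item Assume $(*)$ and let $S=G/C$. Then $\alpha^+=\prod_{s\in S}z_s$ is an invariant non-zero-divisor of $A^+$, and every object over $A/\alpha$ extends to $A^+/\alpha^+$.
\end{enumerate}
\end{lem}

\begin{proof}
The $z_s$ followed by $\alpha-\sum z_s$ form a regular sequence in the noetherian local ring $A[[z_s]]$. Permuting it, we see that the $z_s$ form a regular sequence in $A^+$. Hence
$$\gr_ZA^+=(A/\alpha)[z_s:s\in S].$$
An element of order $p$ of $G$ has no fixed point in $S$, so it fixes a monomial only if the degree is divisible by $p$. Therefore $Z^j/Z^{j+1}$ is $G$-projective for $0<j<p$, and (1) follows from Lemma 2.1.

In (2), the initial form $\prod z_s$ of $\alpha^+$ is a non-zero-divisor in $\gr_ZA^+$. So $\alpha^+$ is a non-zero-divisor and
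$$\gr_Z(A^+/\alpha^+)=(A/\alpha)[z_s:s\in S]\Big/\Big(\prod_s z_s\Big).$$
The group $G/C$ permutes the $p$ variables cyclically, so the only monomials it fixes are the powers of $\prod z_s$. Every remaining monomial of positive degree therefore has stabilizer $C$. Thus all the graded pieces of positive degree are $G$-projective. We apply Lemma 2.1 in each degree and pass to the limit.
\end{proof}

\begin{thm}
Let $\Lambda$ be a finite extension of $W$, and let $0\neq\alpha\in\Lambda$ satisfy
$$v(\alpha)>\frac{p}{p-1}\,v(|G|).$$
If there is an object over $\Lambda/\alpha$, there is an object over $\Lambda$.
\end{thm}

\begin{proof}
Put $\theta=\alpha/|G|$, which lies in the maximal ideal of $\Lambda$. Apply Lemma 2.2 (1) with $A=\Lambda$ and $S=G$. The homomorphism $A^+\to\Lambda$ which sends every $z_s$ to $\theta$ is equivariant and maps $Z$ into $\theta\Lambda$. Pulling back, we obtain an object over $\Lambda/\theta^p$ which agrees with the given object over $\Lambda/\theta$.

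Let $c=\frac{p}{p-1}v(|G|)$. Then
$$v(\theta^p)-c=p\,(v(\alpha)-c).$$
So we may repeat the construction with $\theta^p$ in place of $\alpha$. The valuations of the successive elements $\theta$ increase to infinity, and the successive objects, reduced modulo these elements, form a compatible system. Its limit is an object over $\Lambda$.
\end{proof}

Let $O=W[\zeta_p]$. We fix a uniformizer $\pi$ of $O$ with $\pi^{p-1}=-p$. Under $(*)$, the element $\alpha=\pi^p$ lies exactly on the boundary of Theorem 2.3, where the iteration gains nothing. This is the case we will need. We treat it by solving an equation of Artin--Schreier type.

\begin{thm}
Assume $(*)$. If there is an object over $O/\pi^p$, there is an object over $O$.
\end{thm}

\begin{proof}
By Theorem 2.3, it is enough to find an object over $O/\pi^{p+1}$. Let $m=\dim_kE$ and $S=G/C$. Consider the $G$-ring
$$B=O[[z_{i,s}:1\leq i\leq m,\ s\in S]]$$
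with maximal ideal $\n$. Put $\alpha_0=\pi^p$ and $\alpha_i=\prod_sz_{i,s}$ for $1\leq i\leq m$. Let $I\subset B$ be the ideal generated by
$$r_i=\alpha_i-\sum_sz_{i+1,s}\quad(0\leq i<m),\qquad r_m=\alpha_m.$$
Starting with $(O,\alpha_0)$ and applying Lemma 2.2 (2) $m$ times, we obtain an object over $B/I$. The $r_i$ are invariant, so $G$ acts trivially on $I/\n I$. By property 3, the obstruction to extending our object to $B/\n I$ can be written as
$$\sum_{i=0}^mo_i\otimes r_i,\qquad o_i\in E.$$

Take $\lambda_1,\dots,\lambda_m\in k$, and put $\lambda_0=1$ and $\lambda_{m+1}=0$. Let $\varphi:B\to O$ be the equivariant $O$-homomorphism with $\varphi(z_{i,s})=[\lambda_i]\pi$, where $[\lambda_i]$ is the Teichm\"uller lift. Since $p\pi=-\pi^p$, we have
$$\varphi(r_i)=\big([\lambda_i]^p+[\lambda_{i+1}]\big)\pi^p\qquad(0\leq i\leq m).$$
Hence $\varphi(I)\subset\pi^pO$ and $\varphi(\n I)\subset\pi^{p+1}O$. Pulling back by $\varphi$, we get a new object over $O/\pi^p$. By property 1, the obstruction to extending it to $O/\pi^{p+1}$ is
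\begin{equation}\label{obs}
\sum_{i=0}^m(\lambda_i^p+\lambda_{i+1})\,o_i\otimes\pi^p.
\end{equation}

It remains to choose the $\lambda_i$ so that (\ref{obs}) vanishes. The $m+1$ vectors $o_i$ satisfy a nontrivial relation $\sum c_io_i=0$. Define polynomials in $k[y]$ by
$$L_0=1,\qquad L_{i+1}=c_iy-L_i^p\quad(0\leq i\leq m).$$
Then
$$L_{m+1}=(-1)^{m+1}+\sum_{i=0}^m(-1)^{m-i}(c_iy)^{p^{m-i}}$$
is not constant, so it has a root $y_0\in k$. Put $\lambda_i=L_i(y_0)$. Then $\lambda_0=1$, $\lambda_{m+1}=0$ and $\lambda_i^p+\lambda_{i+1}=c_iy_0$ for all $i$. Hence (\ref{obs}) is zero.
\end{proof}

\begin{cor}
Assume $p^2\nmid|G|$. If there is an object over $W_2$, there is an object over $W$. In particular, an action of $G$ on an unobstructed smooth proper variety lifts formally over $W$ if and only if it lifts over $W_2$.
\end{cor}

\begin{proof}
If $p$ is odd or $p\nmid|G|$, we apply Theorem 2.3 with $\alpha=p^2$. Otherwise $p=2$ and $|G|$ is twice an odd number. Then the kernel of the sign of the regular permutation representation has index $2$, so $(*)$ holds. Since $O=W$ and $\pi^2=4$, Theorem 2.4 applies.
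\end{proof}

\section{Lifting of a wild automorphism}

For a finite dimensional $k[G]$-module $M$ and a nonzero invariant vector $\mu\in M$, we define a $G$-ring
$$W_2(M,\mu)=(W_2\oplus M)/(p,-\mu),\qquad M^2=0.$$
Its maximal ideal is $M$, and $p=\mu$ in it. The construction is functorial in $(M,\mu)$. If $A$ is a $G$-ring with maximal ideal $\m$ and $p\notin\m^2$, then $A/\m^2=W_2(\m/\m^2,p)$.

In the rest of this section we assume $(*)$ and put $S=G/C$. Let
$$J=\Big\{\sum a_ss\in k[S]:\sum a_s=0\Big\},\qquad N=\sum_{s\in S}s\in J.$$
A generator of $G/C$ acts on $J$ by one Jordan block of size $p-1$. Let $P$ be the completed local ring of
$$\Proj\Big(W[x_s:s\in S]\Big/\Big(\sum_sx_s\Big)\Big)\simeq\mathbb P^{p-2}_W$$
at the $k$-point $(1:\cdots:1)$, and let $\m_P$ be its maximal ideal. It is a regular local ring of dimension $p-1$, and it is a $G$-ring by $gx_s=x_{gs}$.

The choice of $P$ was suggested by the description, due to Hopkins and Miller, of the action of $\Z/p$ on the Lubin--Tate ring of height $p-1$ (see \cite{Na}). We do not use that description. The fact about symmetric powers in the next lemma is classical (\cite{AF}).

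\begin{lem}
\begin{enumerate}
\item $P/\m_P^2\simeq W_2(J,N)$ as $G$-rings.
\item $\m_P^j/\m_P^{j+1}$ is a projective $k[G]$-module for $2\leq j\leq p-1$.
\item There is an equivariant local homomorphism $P\to O$.
\end{enumerate}
\end{lem}

\begin{proof}
We identify $S$ with $\Z/p$. For $a_s\in W$ with $\sum a_s=0$, the element $-(\sum a_sx_s)/x_0$ lies in $\m_P$. Its class modulo $\m_P^2$ depends only on the $a_s$ modulo $p$. It does not change if the denominator is replaced by another $x_s$. So we get an equivariant linear map $J\to\m_P/\m_P^2$. Since
$$p=-\Big(\sum_sx_s-px_0\Big)\Big/x_0,$$
it sends $N$ to $p$. The ideal $\m_P$ is generated by $p$ and the $(x_s-x_0)/x_0$, so the map is surjective. Both sides have dimension $p-1$, and (1) follows.

Since $P$ is regular, $\m_P^j/\m_P^{j+1}\simeq\Sym^jJ$. The module $k[S]/kN$ is also one Jordan block of size $p-1$, so it is isomorphic to $J$. Hence there is an exact sequence
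$$0\to\Sym^{j-1}k[S]\xrightarrow{\ N\ }\Sym^jk[S]\to\Sym^jJ\to0.$$
For $2\leq j\leq p-1$, the first two terms are permutation modules with stabilizers $C$, so they are projective. Projective $k[G]$-modules are injective. Therefore the sequence splits, and (2) follows.

For (3), send $x_s/x_0$ to $\zeta_p^s$. The point $(1:\zeta_p:\cdots:\zeta_p^{p-1})$ lies on the hyperplane, reduces to $(1:\cdots:1)$ and is fixed by $G$.
\end{proof}

\begin{prop}
In either of the situations (A) and (B), if there is an object over $W_2(J,N)$, there is an object over $O=W[\zeta_p]$.
\end{prop}

\begin{proof}
By Lemma 3.1 (1), we have an object over $P/\m_P^2$. By Lemma 3.1 (2) and Lemma 2.1, it extends to $P/\m_P^p$. The homomorphism of Lemma 3.1 (3) maps $\m_P^p$ into $\pi^pO$, so we get an object over $O/\pi^p$. We conclude by Theorem 2.4.
\end{proof}

The hypothesis is a linear condition. In (A) it says that the obstruction in $H^2_G(X,T_X)$ to lifting the action over $W_2$ maps to zero in $H^2_G(X,T_X\otimes J)$ under $1\mapsto N$.

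We write $\Tr=\sum_{g\in G}g$. Automorphisms of order $p$ of the open disc of dimension one are studied in \cite{GM}. The next theorem holds in any dimension.

\begin{thm}
Let a group $G$ satisfying $(*)$ act on the $W$-algebra $R=W[[t_1,\dots,t_d]]$, and let $\m$ be the maximal ideal of $R$. If
$$p\notin\Tr(\m)+\m^2,$$
there is a $G$-invariant local $W$-homomorphism $R\to W[\zeta_p]$.
\end{thm}

\begin{proof}
The hypothesis means that there is a linear form $x$ on $\m/\m^2$ with $x(p)=1$ and $\Tr x=0$. Averaging over $C$ preserves both conditions, so we may assume $x$ is $C$-invariant. Then $sx$ is defined for $s\in S$, and $\sum_ssx=0$. The map
$$\m/\m^2\to k[S],\qquad f\mapsto\sum_{s\in S}(sx)(f)\,s$$
is equivariant, takes values in $J$ and sends $p$ to $N$. It gives an equivariant homomorphism $R\to R/\m^2\to W_2(J,N)$. We conclude by Proposition 3.2.
\end{proof}

\begin{thm}
Let $X$ be an unobstructed smooth proper variety with $H^0(X,T_X)=0$, and let $g$ be an automorphism of order $p$. Assume $X$ has a lifting $x$ over $W_2$ such that
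$$\sum_{i=0}^{p-1}(g^ix-x)=0\quad\text{in } H^1(X,T_X).$$
Then the action of $\langle g\rangle$ lifts formally over $W[\zeta_p]$.
\end{thm}

\begin{proof}
There is a universal deformation of $X$ over $R=W[[t_1,\dots,t_d]]$. The group $G=\langle g\rangle$ acts on $R$ and, compatibly, on the universal family. The liftings of $X$ over $W_2$ are the linear forms on $\m/\m^2$ with value $1$ at $p$. Their differences are the linear forms vanishing at $p$, which form the space $H^1(X,T_X)$. As $k$ has characteristic $p$,
$$\Tr x=\sum_{i=0}^{p-1}(g^ix-x)=0.$$
So Theorem 3.3 gives an invariant homomorphism $R\to O$. We pull back the universal family with its action.
\end{proof}

\begin{cor}
Let $X$ be an unobstructed smooth proper variety with $H^0(X,T_X)=0$. If an automorphism $g$ of order $p$ has no Jordan block of size $p-1$ on $H^1(X,T_X)$, the action of $\langle g\rangle$ lifts formally over $W[\zeta_p]$.
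\end{cor}

\begin{proof}
We work in the dual of $\m/\m^2$, as above. Put $\delta=g-1$, so that $\Tr=\delta^{p-1}$ and $\delta^p=0$. By the assumption, $H^1(X,T_X)=T'\oplus T''$, where $T'$ is a free $k[G]$-module and $\delta^{p-2}T''=0$. Take any lifting $x$ over $W_2$ and write $\delta x=c'+c''$ accordingly. Since $\delta^{p-1}c'=0$ and $T'$ is free, $c'=\delta y$ for some $y\in T'$. Then $\Tr(x-y)=\delta^{p-2}c''=0$, and Theorem 3.4 applies to $x-y$.
\end{proof}

\begin{rem}
The hypothesis of Theorem 3.3 cannot be omitted. The ring $W[[z_s]]/(p-\sum z_s)$ is a power series ring over $W$. A fixed point in characteristic $0$ would have all $z_s=1$, which is not in the open polydisc. On the other hand the hypothesis is not necessary. For odd $p$ it fails for $W[[z_s,t]]/(p+t^{p-1}-\sum z_s)$ with $t$ invariant, but $z_s=0$, $t=\pi$ is a fixed point.
\end{rem}

\begin{rem}
The hypothesis of Proposition 3.2 holds for every automorphism $g$ of order $p$ of a smooth projective curve. Indeed, on a curve the obstruction is determined by its components at the fixed points (see \cite{BM}). At a fixed point there is a parameter $t$ with $g(t^{-m})=t^{-m}+1$ and $p\nmid m$. We extend the action to $P[[t]]$ by
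$$gx_s=x_{s+1},\qquad g(t)=t\,(x_0/x_1+t^m)^{-1/m}.$$
Then $g(x_0t^{-m})=x_0t^{-m}+x_1$, and $g^p=1$ because $\sum x_s=0$. So the local obstructions vanish. At the point of Lemma 3.1 (3) this formula becomes the deformation from Artin--Schreier to Kummer. Thus Proposition 3.2 extends the theorem of \cite{SOS} on automorphisms of order $p$ to higher dimension.
\end{rem}

\section{Calabi--Yau varieties of finite height}

Let $X$ be a smooth proper variety over $k$. Let $F$ and $V$ be the Frobenius and the Verschiebung on Witt vectors. For $h\geq1$, the sheaf
$$Q_h=W_h\cO_X/pW_h\cO_X$$
is a coherent $\cO_X$-module by $f\cdot a=[f^p]a$. A quasi-Frobenius splitting is an $\cO_X$-linear map $\tau:Q_h\to\cO_X$ with $\tau(1)=1$. Such a map determines a lifting of $X$ over $W_2$ (\cite{Y}, \cite[Appendix A]{AZ}). We use the same construction with coefficients in a $G$-module.

\begin{prop}
Let a finite group $G$ act on an unobstructed smooth proper variety $X$, and let $\tau$ be a quasi-Frobenius splitting of $X$.
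\begin{enumerate}
\item If $p^2\nmid|G|$ and $\tau$ is $G$-invariant, the action lifts formally over $W$.
\item If $G$ satisfies $(*)$ and $\Tr\tau=0$, the action lifts formally over $W[\zeta_p]$.
\end{enumerate}
\end{prop}

\begin{proof}
In $W_{h+1}\cO_X$ we have
$$V(a)V(b)=pV(ab),\qquad [f]V(a)=V([f^p]a),\qquad V(1)=p.$$
So there is an equivariant square zero extension of sheaves of $W$-algebras
$$0\to Q_h\xrightarrow{\ V\ }W_{h+1}\cO_X/pVW_h\cO_X\to\cO_X\to0,$$
in which $1\in Q_h$ maps to $p$.

Suppose $\psi:Q_h\to\cO_X\otimes_kM$ is an equivariant $\cO_X$-linear map with $\psi(1)=1\otimes\mu$. Pushing out along $\psi$, we get an equivariant square zero extension
$$0\to\cO_X\otimes_kM\to\cO'\to\cO_X\to0,$$
in which $p=1\otimes\mu$. Hence $\cO'$ is a sheaf of $W_2(M,\mu)$-algebras. It is flat, since $\cO'/M\cO'=\cO_X$ and the multiplication $\cO_X\otimes_kM\to M\cO'$ is an isomorphism. So $(X,\cO')$ is an object over $W_2(M,\mu)$.

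For (1), take $(M,\mu)=(k,1)$ and $\psi=\tau$, and apply Corollary 2.5. For (2), we may average $\tau$ over $C$ and assume it is $C$-invariant. Then
$$\psi=\sum_{s\in S}(s\tau)\otimes s:Q_h\to\cO_X\otimes k[S]$$
is equivariant and $\psi(1)=1\otimes N$. It takes values in $\cO_X\otimes J$ because $\sum_ss\tau=0$. We apply Proposition 3.2.
\end{proof}

\begin{thm}
Let $X$ be an unobstructed Calabi--Yau variety of finite height and dimension $n\geq 3$. Let $G\subset\Aut(X)$ be a finite group of order not divisible by $p^2$. The following are equivalent.
\begin{enumerate}
\item The action lifts to characteristic $0$.
\item The action lifts over $W[\zeta_p]$.
\item The group $\chi_X(G)$ is cyclic.
\end{enumerate}
If $p$ is odd, the action lifts over $W$ if and only if $G$ is weakly tame.
\end{thm}

\begin{proof}
Put $\Gamma=\chi_X(G)$. It is clear that (2) implies (1).

Assume the action lifts to $\fX$ over $\Lambda$. The Artin--Mazur formal group of $\fX$ is a one dimensional formal group over $\Lambda$ which lifts $\Phi_X$ with its action (\cite{AM}). Since $\Lambda$ is torsion free, the automorphisms of this formal group act faithfully on its tangent space. So $\Gamma$ is a quotient of a finite subgroup of $\Lambda^\times$, and it is cyclic. If $\Lambda=W$ and $p$ is odd, this subgroup has order prime to $p$. This proves that (1) implies (3), and the only if part of the last statement.

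For the converses it is enough to find formal liftings. Indeed $H^2(X,\cO_X)=0$, so an ample line bundle extends to any formal lifting. By Grothendieck's existence theorem, the lifting and the action are then algebraic.

Let $h$ be the height of $X$. The Dieudonn\'e module of $\Phi_X$ is $D=H^n(X,W\cO_X)$ (\cite{AM}), and $G$ acts on it through $\Gamma$. Since $\Phi_X$ has dimension one and height $h$, we have
$$FD=V^{h-1}D\neq V^hD=pD.$$
Since $H^n$ is right exact, $H^n(X,W_i\cO_X)=D/V^iD$ and $H^n(X,Q_h)=D/pD$. The map $\cO_X\to Q_h$, $f\mapsto f\cdot1$, induces on $H^n$ the map
$$F:D/VD\to D/pD,$$
which is not zero. Serre duality and the triviality of $\omega_X$ give an equivariant isomorphism
\begin{equation}\label{dual}
\Hom(Q_h,\cO_X)\simeq\Hom_k\big(H^n(X,Q_h),H^n(X,\cO_X)\big).
\end{equation}
Hence there is $\tau:Q_h\to\cO_X$ with $\tau(1)=1$. The existence of $\tau$ is a theorem of Yobuko (\cite{Y}). We also need the action of $G$, which we read off from (\ref{dual}).

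Assume $p\nmid|\Gamma|$. By (\ref{dual}), $G$ acts on $\Hom(Q_h,\cO_X)$ through $\Gamma$. The average of $\tau$ over $\Gamma$ is a $G$-invariant quasi-Frobenius splitting. By Proposition 4.1 (1), the action lifts over $W$.

Assume $\Gamma$ is cyclic of order divisible by $p$. Then $G$ has a quotient of order $p$. Since $p^2\nmid|G|$, condition $(*)$ holds. Let $g\in G$ have order $p$. The kernel of $G\to\Gamma$ has order prime to $p$, so $\gamma=\chi_X(g)$ is not the identity. The ring $\End(\Phi_X)$ has no zero divisors, hence
$$1+\gamma+\cdots+\gamma^{p-1}=0.$$
So $1+g+\cdots+g^{p-1}$ kills $D$ and its quotient $H^n(X,Q_h)$. The element $g$ acts trivially on the line $H^n(X,\cO_X)$. By (\ref{dual}), $1+g+\cdots+g^{p-1}$ kills $\Hom(Q_h,\cO_X)$. Summing over the cosets of $\langle g\rangle$, we get $\Tr\tau=0$. By Proposition 4.1 (2), the action lifts over $W[\zeta_p]$.
\end{proof}

\begin{cor}
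Let $X$ be an unobstructed Calabi--Yau variety of finite height and dimension at least $3$. Every automorphism of $X$ of finite order not divisible by $p^2$ lifts over $W[\zeta_p]$.
\end{cor}

\begin{proof}
The image of a cyclic group under $\chi_X$ is cyclic.
\end{proof}

\begin{rem}
For a K3 surface $X$ of finite height, the proof of Theorem 4.2 gives formal liftings. When $p$ is odd, they can be chosen so that all line bundles extend, as in \cite{J}, and then they are algebraic. To see this, let $R$ be the largest quotient of the universal deformation ring over which all line bundles extend. It is a power series ring over $W$ (\cite[\S4]{LM}), and $G$ acts on it. Every line bundle of $X$ extends to $W_{h+1}\cO_X$ by the Teichm\"uller map, hence to the sheaf $\cO'$ in the proof of Proposition 4.1. So $(X,\cO')$ is classified by an equivariant homomorphism $R\to W_2(M,\mu)$. We now apply Corollary 2.5 or Proposition 3.2 in situation (B).
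\end{rem}

\begin{rem}
For a group of order divisible by $p^2$, Theorem 2.3 still reduces the lifting problem to a bounded level, but our first order construction does not reach that level. We do not know whether conditions (1) and (3) of Theorem 4.2 are equivalent for all finite groups. For cyclic groups this would be the full analogue of Oort's conjecture.
\end{rem}

\end{document}
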